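\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\m}{\mathbf m}
\newcommand{\oZ}{\overline Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A minimal generating set of differential invariants]{A minimal generating set of differential invariants\\ for non-umbilic hypersurfaces in $\C^2$}
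\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many differential invariants are needed to generate, by invariant differentiation, all holomorphic differential invariants of non-umbilic real hypersurfaces $M\subset\C^2$. Olver, Sabzevari, and Valiquette showed that four real invariants always suffice, and that one suffices on generic hypersurfaces. We prove that a fixed pair of real invariants generates, through analytic algebraic functions, near every point of every non-umbilic hypersurface, and solves the equivalence problem. No single invariant generates near a homogeneous hypersurface, so two is the minimum. We also show that the seventh order Chern--Moser invariants always generate through rational formulae without poles, and we weaken the genericity condition under which one of them suffices.
\end{abstract}

\maketitle

\section{Introduction}

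Poincar\'e, \cite{Poincare}, discovered that real hypersurfaces in $\C^2$ have local invariants under holomorphic transformations. Cartan, \cite{Cartan}, solved the equivalence problem in the Levi nondegenerate case, and Chern and Moser, \cite{CM}, constructed a convergent normal form. At a \emph{non-umbilic} point, where the Cartan curvature is nonzero, this normal form reads
\begin{equation}\label{nf}
v=z\bar z+2\re\bigl\{z^4\bar z^2(1+\fJ z+\ii\fK u)\bigr\}+\cdots
\end{equation}
in coordinates $z$, $w=u+\ii v$. Its free Taylor coefficients are the basic differential invariants of the hypersurface. The first ones are the complex invariant $\fJ$ and the real invariant $\fK$, both of order $7$.

By the Lie--Tresse Theorem, \cite{KL,OP09}, all differential invariants can be recovered from finitely many by invariant differentiation. Finding the least number of generators is a separate problem, for which no general method is known; see \cite{Olver23} for an algorithm that tests a proposed generating set. In several geometries of surfaces, Olver's ``commutator trick'' shows that one invariant suffices on generic submanifolds, \cite{AV,Olver09}. The trick needs enough functionally independent invariants, and so it breaks down in the presence of continuous symmetry.

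For hypersurfaces in $\C^2$, the best result known to us is due to Olver, Sabzevari, and Valiquette, \cite[Theorem 4.4]{OSV}, who used equivariant moving frames, \cite{FO,OP08}. They proved that $\re\fJ,\im\fJ,\fK$, and an eighth order invariant $\fL$ always generate. They also proved that $\fK$ alone generates when the hypersurface is \emph{$\fK$-nondegenerate}, meaning that $\fK$ and two of its first invariant derivatives have independent differentials. They left open whether their four generators form a minimal set, and considered it very unlikely that $\fL$ could be eliminated without restricting the hypersurface.

The aim of this paper is to show that \emph{the least number of real invariants that generate on all non-umbilic hypersurfaces is exactly two}. This is Theorem \ref{main}. Write $\frac58e^{\ii\pi/4}\fJ=x+\ii y$. Our generators are
\[
x\qquad\text{and}\qquad g=b+y_{111}+P(y)+Q(y_1)+R(y_{11}),
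\]
of orders $7$ and $10$. Here $b$ is an explicit eighth order invariant, the subscripts are invariant derivatives, and $P,Q,R$ are polynomials with generic coefficients, chosen once and independently of the hypersurface. Near any non-umbilic jet, every normalized invariant is an analytic algebraic function of derivatives of $x$ and $g$. Moreover, the values of these derivatives at one point determine the normal form there.

On the way we obtain three explicit results. The invariant $\fL$ can always be eliminated, by one rational formula whose denominator is everywhere positive (Theorem \ref{three}). The $3\times3$ determinant in the $\fK$-nondegeneracy condition can be replaced by a $2\times2$ determinant (Corollary \ref{one}). Finally, the pair $x,\ b+y$ generates rationally unless both are constant (Proposition \ref{pair}).

\medskip
{\it Remark\/}: The four generators of \cite{OSV} produce polynomial formulae. We allow rational and algebraic functions, as does the definition of a generating set in \cite{OSV}, and our lower bound allows all smooth functions. We do not determine the least number of generators when only polynomials are admitted.
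\medskip

Besides the commutator trick, we borrow two ideas. Adding a generic polynomial in one element to another element is the device behind Pogudin's primitive element theorem, \cite{Pogudin}. That theorem treats one differential field of finite transcendence degree, whereas we need one choice that serves all hypersurfaces and their deformations. Our finiteness Lemma \ref{module} is a version, with uniform bounds, of the characteristic criterion for finite type in the Tanaka--Morimoto theory of filtered manifolds; cf.\ \cite{Kruglikov,Neusser}.

The paper is organized as follows. Section \ref{prelim} recalls what we need from \cite{OSV} and derives the basic syzygies. Section \ref{rational} contains the three explicit results. In Section \ref{construction} we construct the two generators and state the main theorem, which is proved in Section \ref{proof}. Section \ref{equiv} gives the consequences for equivalence and symmetry. Throughout, hypersurfaces are real analytic, Levi nondegenerate, and non-umbilic.

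\section{Preliminary materials}\label{prelim}

\subsection{The algebra of differential invariants}

The normal form \eqref{nf} is unique up to $z\mapsto-z$. As in \cite{OSV}, we regard one of the two normalizations as chosen. Let $V_{Z^j\oZ{}^kU^\ell}$ be $j!\,k!\,\ell!$ times the coefficient of $z^j\bar z^ku^\ell$, and put $\fL=V_{Z^4\oZ{}^4}$. The independent real and imaginary parts of these \emph{normalized invariants} $V_J$ freely generate a real polynomial algebra $\cA$. The invariant differential operators $\D_Z,\D_{\oZ},\D_U$, dual to the invariant coframe $\omega^Z,\omega^{\oZ},\omega^U$, are derivations of $\cA\otimes\C$. For $S\subset\cA$, let $\langle S\rangle$ be the smallest subalgebra that contains $S$ and is stable under their real and imaginary parts.

\begin{Theorem}[{\cite[Theorem 4.4]{OSV}}]\label{four}
$\cA=\langle\re\fJ,\im\fJ,\fK,\fL\rangle$.
\end{Theorem}

By a \emph{jet} we mean a formal normal form, that is, an $\R$-algebra homomorphism $\m\colon\cA\to\R$. A basic neighborhood of $\m$ is obtained by restricting finitely many $V_J$ to open sets.

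\begin{Definition}
A set $S$ of differential invariants \emph{generates near} $\m$ if, on some neighborhood of $\m$, each $V_J$ is a smooth function of finitely many iterated invariant derivatives, of order $\geq0$, of elements of $S$. A set $S\subset\cA$ generates \emph{rationally} near $\m$ if $\cA\subset\langle S\rangle[1/\delta]$ for some $\delta\in\langle S\rangle$ with $\m(\delta)\neq0$.
\end{Definition}

\subsection{Commutators and syzygies}

It is convenient to rotate the frame by $\zeta=e^{\ii\pi/4}$. Define real operators $\D_1,\D_2,\D_3$ and real invariants $x,y,k,b,t,c$ by
\begin{gather*}
X=\zeta\D_Z=\D_1-\ii\D_2,\qquad Y=\overline X,\qquad \D_3=\D_U,\\
a=x+\ii y=\tfrac58\zeta\fJ,\qquad k=\tfrac12\fK,\qquad
b-\ii t=\tfrac1{96}V_{Z^5\oZ{}^3}+4\fK,\qquad c=\tfrac1{96}\fL.
\end{gather*}
We write $f_i=\D_if$, $f_{11}=\D_1^2f$, and so on. The commutator formulae of \cite[\S4.1]{OSV} become $[X,Y]=-\bar aX+aY-2\ii\D_3$ and $[X,\D_3]=\ii(b-\ii t)X+cY-2a\D_3$. In real form,
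\begin{equation}\label{comm}
\begin{aligned}
{}[\D_1,\D_2]&=y\D_1+x\D_2-\D_3,\\
[\D_1,\D_3]&=(c+t)\D_1+b\D_2-2x\D_3,\\
[\D_2,\D_3]&=-b\D_1+(t-c)\D_2+2y\D_3.
\end{aligned}
\end{equation}

\begin{Proposition}
Set
\begin{align*}
F&=-k_2+2x_3-2x(c-t)-2y(b-k),\\
G&=k_1-2y_3-2y(c+t)-2x(b-k).
\end{align*}
The following identities hold in $\cA$:
\begin{gather}
t=x_2+y_1,\qquad 4k=3b+2(x^2+y^2-x_1+y_2),\label{S0}\\
b_1+c_2+t_2-y_3+xb-y(c+3t)=0,\label{S1}\\
b_2+c_1-t_1-x_3-yb+x(c-3t)=0,\label{S2}\\
F_1-G_2+5(xF+yG)+6ck=6,\label{S3}\\
G_1+F_2+5(xG-yF)+3c_3+6ct=0.\label{S4}
\end{gather}
\end{Proposition}

\begin{proof}
Equations \eqref{S1}, \eqref{S2} are the $\D_1$ and $\D_2$ components of the Jacobi identity for \eqref{comm}.

Let $\mu_A$ and $\lambda_A$ be the Maurer--Cartan forms of the holomorphic pseudo-group attached to $z$ and $w$; thus $\lambda=\nu+\ii\psi$ in the notation of \cite{OSV}. Their structure equations, \cite{OP05}, include
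\begin{align*}
d\mu_Z&=\mu_{ZZ}\wedge\mu+\mu_{ZU}\wedge\lambda+\mu_U\wedge\lambda_Z,\\
d\mu_U&=\mu_{ZU}\wedge\mu+\mu_{UU}\wedge\lambda+\mu_Z\wedge\mu_U+\mu_U\wedge\lambda_U.
\end{align*}
Put $\theta=\bar\zeta\omega^Z$, $\omega=\omega^U$, $\alpha=\mu_Z$, $\beta=\bar\zeta\mu_U$, $\gamma=\mu_{ZU}$, and $E=\frac1{32}\bar\zeta V_{Z^4\oZ{}^3U}$. The normalizations of \cite[\S3, \S4.1]{OSV} state that, on the hypersurface, $\gamma$ is real and
\begin{gather*}
\mu=-\omega^Z,\qquad\lambda=-\omega,\qquad\lambda_Z=-2\ii\omega^{\oZ},\qquad\lambda_U=\alpha+\bar\alpha,\\
\mu_{ZZ}=4\ii\bar\mu_U,\qquad\mu_{UU}=-2\omega^{\oZ},\\
\alpha=3a\theta-\bar a\bar\theta+\ii k\omega,\qquad
\beta=-\ii(b-\ii t-k)\theta-c\bar\theta-\tfrac\ii3E\omega.
\end{gather*}
Hence
\[
d\alpha=4\ii\,\theta\wedge\bar\beta+2\ii\,\bar\theta\wedge\beta+\omega\wedge\gamma,\qquad
d\beta=\theta\wedge\gamma+\beta\wedge\bar\alpha-2\ii\,\bar\theta\wedge\omega.
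\]
Evaluating $d\alpha$ on $(X,Y)$ gives $6b+2\ii t=3Ya+X\bar a-4|a|^2+8k$, which is \eqref{S0}. Evaluating it on $(X,\D_3)$ and $(Y,\D_3)$ gives
\begin{align*}
\ii Xk-3a_3-3\ii a(b-\ii t)+\bar ac+2\ii ak&=-\tfrac43\overline E-\gamma(X),\\
\ii Yk+\bar a_3-3ac-\ii\bar a(b+\ii t)+2\ii\bar ak&=\tfrac23E-\gamma(Y).
\end{align*}
Subtracting the conjugate of the first equation from the second, we find
\[
E=\ii Yk+2\bar a_3-2ac-2\ii\bar a(b+\ii t-k)=F+\ii G.
\]
Finally, evaluating $d\beta$ on $(Y,\D_3)$ gives $YE+5\bar aE+3\ii c_3+6c(k+\ii t)=6$. Its real and imaginary parts are \eqref{S3}, \eqref{S4}.
\end{proof}

\section{Rational generating sets}\label{rational}

Let $\cC=\langle\re\fJ,\im\fJ,\fK\rangle$. By \eqref{S0}, we have $\cC=\langle x,y,k\rangle=\langle x,y,b\rangle$ and $t\in\cC$. The nonzero constant in \eqref{S3}, which comes from the Cartan curvature, allows us to eliminate $\fL$.

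\begin{Theorem}\label{three}
There is an element $\Delta\in\cC$, positive at every jet, such that $\cA\subset\cC[1/\Delta]$. Thus $\re\fJ,\im\fJ,\fK$ generate rationally on every non-umbilic hypersurface.
\end{Theorem}

\begin{proof}
Let $\mathcal I$ be the ideal of $\cC$ generated by all $f_1,f_2$ with $f\in\cC$. By the first commutator in \eqref{comm}, it also contains each $f_3$. The other two commutators show that $cf_1,cf_2\in\cC$, so $c\,\mathcal I\subset\cC$.

We compute modulo the $\cC$-module $\mathcal I+c\,\mathcal I$. Equations \eqref{S0}--\eqref{S2} give
\[
t\equiv0,\qquad3b\equiv4k-2|a|^2,\qquad c_1\equiv yb-xc,\qquad c_2\equiv yc-xb.
\]
Therefore
\begin{align*}
F_1-G_2&\equiv-2xc_1+2yc_2\equiv2|a|^2c-4xyb,\\
xF+yG&\equiv-2|a|^2c-4xy(b-k).
\end{align*}
With $e=3k-4|a|^2$, equation \eqref{S3} now takes the form
\begin{equation}\label{unit}
e\,(c-2xy)=3+n+n'c\qquad\text{for some }n,n'\in\mathcal I.
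\end{equation}
It follows that $ec\in\cC$, and that $e,n,n'$ have no common zero. So $\Delta=e^2+n^2+n'^2$ is everywhere positive, and $\Delta c\in\cC$. The algebra $\cC[1/\Delta]$ is closed under differentiation and contains $c$. By Theorem \ref{four}, it contains $\cA$.
\end{proof}

\begin{Remark}
For constant $\fJ,\fK$, equation \eqref{unit} reduces to the identity
\[
\bigl(\fK-\tfrac{25}{24}|\fJ|^2\bigr)\bigl(\fL-\tfrac{75}2\re\fJ^2\bigr)=192
\]
of \cite[\S4.1]{OSV}. A denominator cannot be avoided. Indeed, Cartan, \cite{Cartan}, found infinitely many inequivalent homogeneous hypersurfaces with simple three-dimensional symmetry algebra. These belong to case (ii) of Lemma \ref{homog} below, where $\fJ=0$ and $\fL=192/\fK$. Hence $\fL\notin\cC$.
\end{Remark}

\begin{Corollary}\label{one}
If $f_1\tilde f_2-f_2\tilde f_1\neq0$ at $\m$ for some $f,\tilde f\in\langle\fK\rangle$, then $\fK$ alone generates rationally near $\m$.
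\end{Corollary}

\begin{proof}
The first commutator gives $yf_1+xf_2,\ y\tilde f_1+x\tilde f_2\in\langle\fK\rangle$. Solve for $x,y$ and apply Theorem \ref{three}.
\end{proof}

Expansion by minors shows that every $\fK$-nondegenerate jet satisfies this hypothesis, which asks for two independent invariants rather than three.

\begin{Proposition}\label{pair}
The invariants $x$ and $b+y$ generate rationally near $\m$, unless all their invariant derivatives of positive order vanish at $\m$.
\end{Proposition}

\begin{proof}
Let $f\in\cB'=\langle x,b+y\rangle$. Modulo $\cB'$, the commutators applied to $f$ give
\[
yf_1\equiv0,\qquad(c+y_1)f_1-yf_2\equiv0,\qquad(y_1-c)f_2+2yf_3\equiv0.
\]
Differentiating the first relation gives $y_1f_1\equiv-yf_{11}$. Adding $f_2$ times the second to $f_1$ times the third then gives $yf_2(f_2+2f_{11})\equiv0$.

If $\m(f_1)\neq0$ for some $f\in\cB'$, put $\delta=f_1$. Otherwise, the hypothesis and the first commutator provide $f\in\cB'$ with $\m(f_2)\neq0$, while $\m(f_{11})=0$. In that case put $\delta=f_2(f_2+2f_{11})$. Either way, $\m(\delta)\neq0$ and $\cC\subset\cB'[1/\delta]$, so Theorem \ref{three} applies.
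\end{proof}

\section{Construction of two generators}\label{construction}

Proposition \ref{pair} says nothing when both generators are constant. To remove this last restriction we modify the second generator. We first need a bound on the size of certain overdetermined systems.

\subsection{The differential field of a jet}

Given a jet $\m$, consider the Taylor homomorphism
\[
\tau=\m\circ e^{s_1\D_1}e^{s_2\D_2}e^{s_3\D_3}\colon\ \cA\longrightarrow\R[[s_1,s_2,s_3]].
\]
By \eqref{comm}, every word in the $\D_i$ is an $\cA$-linear combination of ordered words. So $\ker\tau$ consists of the invariants that vanish at $\m$ together with all their derivatives. It is a prime ideal, stable under the $\D_i$.

Let $\F$ be the fraction field of $\cA/\ker\tau$. The $\D_i$ act on $\F$ and on its algebraic closure $\overline\F$. An element is \emph{constant} if $\D_1,\D_2$, and hence $\D_3$, annihilate it. Since $\F$ embeds in the fraction field of $\R[[s_1,s_2,s_3]]$, a sum of nonzero squares in $\F$ is nonzero. We use the same letter for an invariant and its image in $\F$.

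\subsection{Weights and symbols}

Give weight $1$ to $x,y,\D_1,\D_2$, and weight $2$ to $k,c,\D_3$. A \emph{basic derivative} is a word in the $\D_i$ applied to one of $x,y,k,c$. Let $\cA_n\subset\cA$ be the subalgebra generated by the basic derivatives of weight $\leq n$. Given a subfield $L_0\subset\R$, let $L_n\subset\F$ be the field that they generate over $L_0$, and let $L=\bigcup L_n$. A \emph{relation of weight $w$} is a statement
\[
\textstyle\sum_j\kappa_j\ell_j\in L_{w-1},\qquad\kappa_j\in L_{w-1},
\]
where the $\ell_j$ are basic derivatives of weight $w$. The formal sum $\sum\kappa_j\ell_j$ is its \emph{leading part}.

After eliminating $b,t$ by \eqref{S0}, the syzygies \eqref{S1}--\eqref{S4} are relations of weights $3,3,4,4$. In their leading parts, replace $\D_1,\D_2,\D_3$ by commuting variables $\xi_1,\xi_2,0$. The last two become $-2\xi_1\xi_2k$ and $(\xi_1^2-\xi_2^2)k$, which force $k=0$ when $\xi\neq0$. The first two then become
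\[
(\tfrac23\xi_1^2+\xi_2^2)\,x+\tfrac13\xi_1\xi_2\,y+\xi_2c,\qquad
-\tfrac13\xi_1\xi_2\,x-(\xi_1^2+\tfrac23\xi_2^2)\,y+\xi_1c.
\]
Thus, for each $\xi\neq0$ over an algebraically closed field of characteristic zero, the common kernel of the four linear forms is the line spanned by
\begin{equation}\label{symbol}
x=-\xi_2(2\xi_1^2+\xi_2^2),\quad y=\xi_1(\xi_1^2+2\xi_2^2),\quad k=0,\quad c=(\xi_1^2+\xi_2^2)^2.
\end{equation}
The \emph{symbol} of a leading part is the binary form obtained by the substitutions $(\D_1,\D_2,\D_3)\mapsto(\xi_1,\xi_2,0)$ and \eqref{symbol}. For example, $c-y_1$ has symbol $\xi_2^4$. Two symbols are \emph{coprime} if they have no common zero $\xi\ne0$ over the algebraic closure.

Over a field of characteristic zero, let $\mathcal U$ be the graded algebra generated by $\xi_1,\xi_2$ of weight $1$, subject to $\xi_3=[\xi_2,\xi_1]$ being central. Through $\D_i\mapsto\xi_i$, leading parts are elements of the free graded left $\mathcal U$-module on $x,y,k,c$.

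\begin{Lemma}\label{module}
Let $W$ be the quotient of this free module by the leading parts of \eqref{S1}--\eqref{S4} and by two further leading parts of weight $\leq6$ with coprime symbols. Then $W_n=0$ for $n>n_0$, where $n_0\geq6$ is an absolute constant.
\end{Lemma}

\begin{proof}
The module $W/\xi_3W$ over the commutative polynomial ring is presented by a $6\times4$ matrix of rank $4$ at every $\xi\neq0$. The maximal minors annihilate it. They are binary forms of bounded degree without a common zero, so their ideal contains all forms above a bounded degree. Hence $W_{n+2}=\xi_3W_n$ for $n\geq n_1$, with $n_1$ absolute.

For $n\geq n_1$, put $W^n=W_n\oplus W_{n+1}$, and suppose that the surjection $\xi_3\colon W^n\to W^{n+2}$ is bijective. For $i=1,2$, let $A_i$ be the endomorphism of $W^n$ equal to $\xi_i$ on $W_n$ and to $\xi_3^{-1}\xi_i$ on $W_{n+1}$. Then $[A_2,A_1]$ is the identity, and taking traces gives $W^n=0$. Thus $\dim W^{n+2}<\dim W^n$ unless $W^n=0$. Since $\dim W^{n_1}$ is bounded by the corresponding dimension in the free module, the lemma follows.
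\end{proof}

Let $d_0$ be the number of basic derivatives of weight $\leq n_0$.

\begin{Lemma}\label{finite}
{\rm(a)} If two relations of weight $\leq6$ with coprime symbols hold in $\F$, then $L$ has transcendence degree at most $d_0$ over $L_0$.

{\rm(b)} If $g\in y_{111}+\cA_3$, then $\cA$ is a finitely generated algebra over $\cB=\langle x,g\rangle$.
\end{Lemma}

\begin{proof}
(a) Form $W$ over the field $L_5$, and let $n>n_0$. By \eqref{comm}, the basic derivatives of weight $n$ obey the defining relations of $\mathcal U$ modulo $L_{n-1}$. By the Leibniz rule, a word $\D_I$ of weight $n-w$ applied to a relation of weight $w$ gives $\sum\kappa_j\D_I\ell_j\in L_{n-1}$. So evaluation defines an $L_5$-linear map $W_n\to L_n/L_{n-1}$, whose image contains all basic derivatives of weight $n$. As $W_n=0$, we get $L_n=L_{n-1}$. Hence $L=L_{n_0}$.

(b) The symbols of $x_2$ and $y_{111}$ are coprime. The same argument, with real scalars and with the algebra $\cB\cA_n$ in place of $L_n$, gives $\cA=\cB\cA_{n_0}$.
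\end{proof}

\subsection{The main theorem}

Fix an odd integer $N\geq d_0+3$ and real polynomials
\[
P(s)=\sum_{j=1}^Np_js^j,\qquad Q(s)=\sum_{j=2}^Nq_js^j,\qquad R(s)=\sum_{j=2}^Nr_js^j,
\]
whose $3N-2$ coefficients are algebraically independent over $\mathbb Q$, and such that
\begin{equation}\label{mono}
P'(s)>|s|\qquad\text{for all }s\in\R.
\end{equation}
Condition \eqref{mono} holds on a nonempty open set of coefficients, and almost every point of that set is an admissible choice. Put
\[
g=b+y_{111}+P(y)+Q(y_1)+R(y_{11}),\qquad\cB=\langle x,g\rangle.
\]

\begin{Theorem}\label{main}
The two real differential invariants $x,g$ form a generating set of least cardinality for non-umbilic hypersurfaces in $\C^2$. More precisely:
\begin{itemize}
\item[(a)] Every jet has a neighborhood on which each normalized invariant is an analytic algebraic function of finitely many invariant derivatives of $x$ and $g$.
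\item[(b)] Two jets at which $x$, $g$, and all their invariant derivatives agree are equal.
\item[(c)] No single smooth real differential invariant, of any order, generates near the jet of a locally homogeneous hypersurface.
\end{itemize}
\end{Theorem}

The large degree of the polynomials is used through the next lemma.

\begin{Lemma}\label{generic}
Let $(\phi,h)$ be one of the pairs $(y,P)$, $(y_1,Q)$, $(y_{11},R)$, and let $L_0$ be generated by the coefficients of the other two polynomials. Suppose that $\phi$ is nonconstant in $\F$, and that $h'(\phi)\in L(\rho)$ for some constant $\rho\in\overline\F$. Then there cannot be two relations of weight $\leq6$ with coprime symbols.
\end{Lemma}

\begin{proof}
Choose $i$ with $\phi_i\neq0$. Applying $\phi_i^{-1}\D_i$ repeatedly shows that $h^{(j)}(\phi)\in L(\rho)$ for all $j\geq1$. By Taylor's formula at $\phi$, all coefficients of $h'$ lie in $L(\rho)$. So $L$ has transcendence degree at least $N-2>d_0$ over $L_0$, and Lemma \ref{finite}(a) applies.
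\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Reduction to two assertions}

Fix a jet $\m$, with Taylor homomorphism $\tau$ and field $\F$. Let $\Omega=\Omega_{\cA/\cB}\otimes_{\cA}\F$ be the space of relative K\"ahler differentials. It is spanned over $\F$ by symbols $dI$, $I\in\cA$, subject to additivity, the Leibniz rule, and $d\cB=0$. By Lemma \ref{finite}(b), it is finite-dimensional. Since the $\D_i$ preserve $\cB$ and $\ker\tau$, they act on $\Omega$ by $\D_i(\kappa\,dI)=\kappa_i\,dI+\kappa\,dI_i$. If $C_{ij}^l$ are the coefficients in \eqref{comm}, then the operator $[\D_i,\D_j]-\sum_lC_{ij}^l\D_l$ on $\Omega$ is $\F$-linear, and sends
\begin{equation}\label{curv}
dI\ \longmapsto\ \textstyle\sum_lI_l\,dC_{ij}^l.
\end{equation}
The algebra $\cC$ is generated by $\cB$ and the derivatives of $y$. By Theorem \ref{three}, $\Omega$ is therefore spanned by $dy$ and its iterated derivatives.

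We shall prove the following two assertions.
\begin{itemize}
\item[(S)] A jet $\widetilde\m$ that agrees with $\m$ on $\cB$ also agrees with it on $\cC$.
\item[(T)] $dy=0$ in $\Omega$.
\end{itemize}

Part (b) follows from (S) and Theorem \ref{three}. To deduce (a), note that (T) gives $\Omega=0$. Let $\partial\colon\cA\to\R$ be a derivation at $\m$ that vanishes on $\cB$. Then $\partial\circ e^{s_1\D_1}e^{s_2\D_2}e^{s_3\D_3}$ is a derivation along $\tau$ that vanishes on $\cB$. It takes values in the fraction field of $\R[[s_1,s_2,s_3]]$, which is an $\F$-vector space. So it factors through $\Omega$, and $\partial=0$.

Now write $\cA=\cB[I^1,\dots,I^n]$. Since there is no nonzero $\partial$, the $I^j$ satisfy $n$ polynomial equations over $\cB$ whose Jacobian with respect to $I^1,\dots,I^n$ is nonzero at $\m$. The coefficients involve finitely many derivatives of $x,g$. By the implicit function theorem, the $I^j$ are analytic algebraic functions of these derivatives on a neighborhood of $\m$. This proves (a).

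The proof of (S) and (T) splits into three cases. Which case occurs depends only on the restriction of $\m$ to $\cB$, so $\widetilde\m$ falls into the same case as $\m$.

\subsection{The general case}\label{case1}

Suppose that $f_1\neq0$ in $\F$ for some $f\in\cB$. Since $x\in\cB$, the first commutator gives $yf_1\in\cB$. Hence $f_1\,dy=0$, which is (T). Moreover,
\begin{equation}\label{loc}
\cC\subset\cB[1/f_1].
\end{equation}
The Taylor homomorphisms of $\m$ and $\widetilde\m$ agree on $\cB$, take values in a domain, and do not annihilate $f_1$. By \eqref{loc} they agree on $\cC$, which gives (S).

\subsection{The degenerate case}\label{case2}

Suppose that $f_1=0$ in $\F$ for all $f\in\cB$, but that $f_2\neq0$ for some $f\in\cB$. The first commutator gives $f_3=xf_2$ for all $f\in\cB$. The other two then give $(b-2x^2)f_2=0$ and $x_2f_2=(t-c+2xy)f_2$. Thus, in $\F$,
\begin{equation}\label{deg}
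b=2x^2,\qquad c-y_1=2xy.
\end{equation}
The second equation is a relation with symbol $\xi_2^4$.

\begin{Lemma}
In this case $y_1=0$ in $\F$.
\end{Lemma}

\begin{proof}
Assume $y_1\neq0$, and use the pair $(y,P)$ of Lemma \ref{generic}. Since $g_1=0$, the element $r=P'(y)$ belongs to $-y_{1111}/y_1+L_4$. The identity $y_2r_1-y_1r_2=0$ is thus a relation of weight $6$, whose symbol is a nonzero multiple of
\[
(y_2\xi_1-y_1\xi_2)\,\xi_1^5(\xi_1^2+2\xi_2^2).
\]
By Lemma \ref{generic}, this is not coprime to $\xi_2^4$. Hence $y_2=0$.

The first and third commutators, applied to $y$, now give
\[
\D_2y_1=y_3-yy_1,\qquad\D_2y_3=-2x^2y_1+2yy_3.
\]
Substituting the former and \eqref{deg} into \eqref{S1}, we obtain
\begin{equation}\label{y3}
y_3=6yy_1+q,\qquad\D_2y_1=5yy_1+q,
\end{equation}
where $q=2xy^2+x_2y-2x^3-x_{22}$. The formula for $\D_2y_3$ then becomes
\[
(18y^2+2x^2)\,y_1=-4yq-\D_2q.
\]
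In particular, $q\neq0$. The field $\F_0=\R(x,x_2,x_{22},\dots)$ is annihilated by $\D_1$, so $y$ is transcendental over it. As $y_2=0$, the operator $\D_2$ preserves $\F_0(y)$ and does not raise the degree in $y$. Hence $y_1\in\F_0(y)$ has the same leading term as $-\frac29q/y$. In the second equation of \eqref{y3}, the left side has degree at most $\deg q-1$, while the right side has the leading term of $-\frac19q$. This is a contradiction.
\end{proof}

We now have $P(y)=g-2x^2$ in $\F$, and likewise for $\widetilde\m$. By \eqref{mono}, this equation determines the value of $y$ at the jet. Its derivatives then determine the values of all derivatives of $y$. This proves (S).

The same equation and Theorem \ref{three} show that $\F$ is algebraic over the field generated by the image of $\cB$. So $\D_1$ and $\mathcal S=\D_3-x\D_2$ vanish on all of $\F$, and act $\F$-linearly on $\Omega$. Also $x\neq0$ in $\F$, for otherwise $c=G=F_1=0$, contrary to \eqref{S3}.

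Choose $f\in\cB$ with $f_2\neq0$. For every $I\in\cA$, the vector $(I_1,I_2,I_3)\in\F^3$ is proportional to $(f_1,f_2,f_3)$. Since $df=0$, the map \eqref{curv} vanishes, and \eqref{comm} holds on $\Omega$. Using $c=2xy$ and $t=x_2$, we find
\[
[\D_2,\D_1]=\mathcal S-y\D_1,\qquad[\mathcal S,\D_1]=x\mathcal S-(xy+x_2)\D_1.
\]
Thus the endomorphism $H=x^{-1}\D_1$ of $\Omega$ satisfies $[\D_2,H]=[x^{-1}\mathcal S,H]$. In a basis of $\Omega$, this says that the entrywise $\D_2$-derivative of $H$ is a commutator with $H$. So the traces of all powers of $H$ are constant, and hence so are its eigenvalues.

Applying $d$ to the identity $[\D_1,\D_3]f=(c+t)f_1+bf_2-2xf_3$ gives $db=0$. Since $Q'(0)=R'(0)=0$, the equation $dg=0$ reduces to
\[
\bigl(x^3H^3+P'(y)\bigr)\,dy=0.
\]
Suppose $dy\neq0$. Then $P'(y)=-\rho^3x^3$ for a constant $\rho\in\overline\F$. The relations $y_1=0$ and $c-y_1=2xy$ have coprime symbols, so $y$ is constant by Lemma \ref{generic}. As $P'(y)\neq0$, it follows that $x$ and $g=2x^2+P(y)$ are constant. This contradicts $f_2\neq0$, and proves (T).

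\subsection{Constant generators}\label{case3}

In the remaining case, $x$ and $g$ are constant in $\F$.

\begin{Lemma}\label{homog}
In this case all invariants are constant, so that $\F=\R$. Moreover, one of the following holds:
\begin{itemize}
\item[(i)] $y=\epsilon x$, \ $c=\epsilon b$, \ $(9b-20x^2)(b-2x^2)=12\epsilon$, \ with $\epsilon=\pm1$;
\item[(ii)] $x=y=0$, \ $bc=\frac43$, \ $b^2\neq c^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The relation $x_2=0$ has symbol $-\xi_2^2(2\xi_1^2+\xi_2^2)$. Let $(\phi,h)$ be any of the three pairs of Lemma \ref{generic}, and suppose $\phi_2\neq0$. The element $g^*=g-h(\phi)$ lies in $y_{111}+L_3$, and $g_i^*=-h'(\phi)\phi_i$. Hence $h'(\phi)\in L$, and $\phi_2g_1^*-\phi_1g_2^*=0$ is a relation of weight $5$ with symbol
\[
(\phi_2\xi_1-\phi_1\xi_2)\,\xi_1^4(\xi_1^2+2\xi_2^2).
\]
Since $\phi_2(2\phi_1^2+\phi_2^2)\neq0$, the two symbols are coprime, contrary to Lemma \ref{generic}. Therefore $\D_2$ annihilates $y$, $y_1$, and $y_{11}$.

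The first commutator now gives $y_3=yy_1$ and $\D_3y_1=yy_{11}$. The second, applied to $y$, gives $(c-2xy)y_1=0$. If $y_1\neq0$, then $P'(y)\in L$ as above, and $c=2xy$ is a relation whose symbol $(\xi_1^2+\xi_2^2)^2$ is coprime to that of $x_2$. This again contradicts Lemma \ref{generic}. So $y$ is constant, and then so is $b$. By Theorem \ref{three}, every invariant is constant.

The syzygies \eqref{S0}, \eqref{S1}, \eqref{S2}, \eqref{S4} reduce to $t=0$ and
\[
4k=3b+2(x^2+y^2),\qquad xb=yc,\qquad xc=yb,\qquad(x^2-y^2)(b-k)=0.
\]
Hence $x^2-y^2$ annihilates $b$, $k$, and $x^2+y^2$, so $y=\epsilon x$. If $x\neq0$, then $c=\epsilon b$, and \eqref{S3} gives (i). If $x=0$, then \eqref{S3} gives $bc=\frac43$. This is (i) when $b=c$, and (ii) otherwise.
\end{proof}

To prove (S), mark the values at $\widetilde\m$ with a tilde. We have $\tilde x=x$, $\tilde y=\pm y$, and $\tilde b+P(\tilde y)=b+P(y)$. If $\tilde y=y$, then $\tilde b=b$ and we are done. Otherwise $x\neq0$, and the two jets are of type (i) with opposite signs $\epsilon$. The last equation in (i) can be written $(9b-19x^2)^2=x^4+108\epsilon$. Hence
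\[
9\,|b-\tilde b|\leq\sqrt{x^4+108}+\sqrt{x^4-108}\leq2x^2.
\]
But $|b-\tilde b|=|P(x)-P(-x)|>x^2$ by \eqref{mono}, a contradiction.

\subsection{Deformations of homogeneous hypersurfaces}

It remains to prove (T) in the situation of Lemma \ref{homog}. Here \eqref{curv} vanishes, so $\Omega$ is a finite-dimensional module over the Lie algebra $\mathfrak g$ with structure constants \eqref{comm}. It is generated by $dy$. If $dy\neq0$, then $\Omega\otimes\C$ has an irreducible quotient $V$, and the image of $dy$ in $V$ is nonzero. Write $\dot I\in V$ for the image of $dI$. We shall show that $\dot y=0$.

Applying $d$ to the syzygies, and using $\dot x=0$, gives
\begin{gather}
(\D_1+x)\dot b+(\D_2-y)\dot c+(\D_2\D_1-\D_3-3y\D_1-c)\dot y=0,\label{l1}\\
(\D_2-y)\dot b+(\D_1+x)\dot c-(\D_1^2+3x\D_1+b)\dot y=0,\label{l2}\\
(\D_1+5x)\dot F-(\D_2-5y)\dot G+5G\dot y+6c\dot k+6k\dot c=0,\label{l3}\\
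(\D_1+5x)\dot G+(\D_2-5y)\dot F-5F\dot y+3\D_3\dot c+6c\D_1\dot y=0,\label{l4}
\end{gather}
where $\dot k=\frac34\dot b+y\dot y+\frac12\D_2\dot y$ and
\begin{align*}
\dot F&=-\D_2\dot k-2x(\dot c-\D_1\dot y)-2(b-k)\dot y-2y(\dot b-\dot k),\\
\dot G&=\D_1\dot k-2\D_3\dot y-2c\dot y-2y(\dot c+\D_1\dot y)-2x(\dot b-\dot k).
\end{align*}

\medskip
{\it Type\/} (i). Since $b\neq2x^2$, the derived algebra of $\mathfrak g$ is spanned by $\D_3$ and $\epsilon\D_1+\D_2$, so $\mathfrak g$ is solvable. By Lie's Theorem, $\dim V=1$, with $\D_1=\sigma$, $\D_2=-\epsilon\sigma$, $\D_3=0$ for some $\sigma\in\C$. Adding $\epsilon$ times \eqref{l1} to \eqref{l2} gives
\begin{equation}\label{quad}
(\sigma^2+3x\sigma+b)\,\dot y=0.
\end{equation}
Next, $k=\frac34b+x^2$, \ $F=-2\epsilon x(2b-k)$, and $\dot G-\epsilon\dot F=-2\epsilon(k+2x\sigma)\dot y$. So \eqref{l4} becomes
\[
\bigl[-4x\sigma^2+(\tfrac92b-22x^2)\sigma+5xb-20x^3\bigr]\dot y=0.
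\]
Adding $4x$ times \eqref{quad} yields $\frac12(9b-20x^2)(\sigma+2x)\dot y=0$. If $\dot y\neq0$, then $\sigma=-2x$, and \eqref{quad} gives $b=2x^2$, contrary to (i). Hence $\dot y=0$. Only \eqref{l1}--\eqref{l4} were used here.

\medskip
{\it Type\/} (ii). Now $\mathfrak g\otimes\C\simeq\mathfrak{sl}(2,\C)$. If $\dim V=1$, then \eqref{l2} gives $\dot y=0$, so assume $\dim V\geq2$. Let $\Sigma\subset V^3$ be the space of all solutions $(\dot y,\dot b,\dot c)$ of \eqref{l1}--\eqref{l4}. Our particular solution also satisfies $\dot g=0$, that is,
\begin{equation}\label{l5}
\dot b+\D_1^3\dot y+p_1\dot y=0.
\end{equation}

\emph{Step 1: a solution in $\Sigma$ is determined by $\dot y$.} When $\dot y=0$, the system reads
\begin{equation}\label{red}
\begin{gathered}
\D_1\dot b=-\D_2\dot c,\qquad\D_2\dot b=-\D_1\dot c,\\
(\D_1\D_2+\D_2\D_1)\dot b=6(c\dot b+b\dot c),\qquad(\D_1^2-\D_2^2)\dot b=-4\D_3\dot c.
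\end{gathered}
\end{equation}
The first line implies $(\D_1^2-\D_2^2)\dot b=\D_3\dot c$ and $(\D_1^2-\D_2^2)\dot c=\D_3\dot b$. The second line then gives
\[
\D_3\dot c=0,\qquad(\D_1^2+\D_2^2)\dot c=-6(c\dot b+b\dot c).
\]
Apply $\D_3$ to the last equation, using $[\D_3,\D_1^2+\D_2^2]=-2c(\D_1^2-\D_2^2)$. We get $-2c\D_3\dot b=-6c\D_3\dot b$, so $\D_3\dot b=0$. Applying $\D_3$ to the first line of \eqref{red} now gives
\[
(b\D_1+c\D_2)\dot c=(c\D_1+b\D_2)\dot c=0.
\]
As $b^2\neq c^2$, both $\dot c$ and $\dot b$ are annihilated by $\mathfrak g$, and hence are zero.

\emph{Step 2: $\dim\Sigma\leq1$ unless the system is defined over $\overline{\mathbb Q}$.} Choose rational matrices $H,E_\pm$ of size $\dim V$, acting irreducibly, with $[H,E_\pm]=\pm E_\pm$ and $[E_+,E_-]=H$. The eigenvalues of $H$ are simple and lie in $\frac12\mathbb Z$. Consider the complex curve $\Gamma$ of pairs $(r,\varepsilon)$ satisfying
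\[
r\neq0,\qquad2\varepsilon^2=\frac{c^2-b^2}b,\qquad\text{where}\quad b=-r^2,\quad c=\frac4{3b}.
\]
It is irreducible, because $(c^2-b^2)/b$ has simple zeros as a function of $r$. At each point of $\Gamma$, the matrices
\[
\D_1=rH,\qquad\D_2=-\frac cb\,rH+\varepsilon(E_++E_-),\qquad\D_3=-r\varepsilon(E_+-E_-)
\]
satisfy \eqref{comm} with $x=y=t=0$. An irreducible representation of $\mathfrak{sl}(2,\C)$ is determined by its dimension, so $V$ occurs in this family. Equations \eqref{l1}--\eqref{l4} thereby become a family of linear systems over $\Gamma$, defined over $\mathbb Q$.

Take a point of $\Gamma$ with $\varepsilon=0$ and $b=c$. There the parameters are of type (i) with $x=0$, and the representation is a sum of one-dimensional ones with $\sigma=rj$, where $j$ runs over the eigenvalues of $H$. In each summand, $\dot y=0$ by the computation for type (i), and \eqref{red} becomes
\[
j(\dot b-\dot c)=0,\qquad j^2\dot b=3(\dot b+\dot c).
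\]
Since $j^2\neq6$, only $j=0$ contributes, and it contributes one dimension. So $\dim\Sigma\leq1$ at this point. The locus where $\dim\Sigma\geq2$ is therefore a proper closed subset of $\Gamma$ defined over $\mathbb Q$, and its points have algebraic coordinates.

\emph{Step 3: conclusion.} Suppose $\dim\Sigma\geq2$. By Step 2, the left side of \eqref{l5} is a pencil of linear maps $\Sigma\to V$ defined over $\overline{\mathbb Q}$, with parameter $p_1$. By Step 1, the coefficient of $p_1$ is injective, so some maximal minor is a nonzero polynomial in $p_1$. As $p_1$ is transcendental, \eqref{l5} forces $\dot y=0$.

Suppose $\dim\Sigma\leq1$. The automorphism $(\D_1,\D_2,\D_3)\mapsto(-\D_1,-\D_2,\D_3)$ of $\mathfrak g$ is realized on $V$ by conjugation with an invertible matrix $T$. The map $(\dot y,\dot b,\dot c)\mapsto(-T\dot y,T\dot b,T\dot c)$ preserves \eqref{l1}--\eqref{l4}, so it acts on $\Sigma$ as a scalar. The image of our solution therefore also satisfies \eqref{l5}, which gives $\dot b+\D_1^3\dot y-p_1\dot y=0$. Subtracting this from \eqref{l5}, we get $\dot y=0$.

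This completes the proof of (T), and of parts (a) and (b) of Theorem \ref{main}.

\subsection{One generator does not suffice}

Let $M\colon v=\varphi(z,\bar z,u)$ be locally homogeneous; non-umbilic examples exist by \cite{Cartan}. For a differential invariant $I$, let $\ell_I$ be its linearization along $M$. This is the scalar linear differential operator
\[
\ell_I\psi=\frac d{d\varepsilon}\Big|_{\varepsilon=0}I[\varphi+\varepsilon\psi].
\]
Since $I$ is constant on $M$, the variation of the coefficients of $\D_i$ makes no contribution, and $\ell_{\D_iI}=\D_i\circ\ell_I$. The operators $\ell_x,\ell_y$ have order at most $7$. They are linearly independent at every point, because $\fJ$ can be varied freely in \eqref{nf}.

Suppose that $f$ generates near the jet of $M$. By the chain rule, $\ell_x=A\circ\ell_f$ and $\ell_y=A'\circ\ell_f$ locally, for scalar linear differential operators $A,A'$. None of $A,A',\ell_f$ vanishes on an open set, so we may pass to an open set on which each has constant order.

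The normal form \eqref{nf} has no free coefficient of order $\leq6$, so the pseudo-group has open orbits on non-umbilic $6$-jets. Thus the variations $\psi$ induced by holomorphic vector fields have arbitrary $6$-jets at a given point. They are all annihilated by $\ell_f$, which must therefore have order at least $7$. Orders of scalar operators add under composition, so $A$ and $A'$ have order zero. Then $\ell_x$ and $\ell_y$ are pointwise proportional, a contradiction. This proves part (c). \qed

\section{Equivalence and symmetry}\label{equiv}

We close by restating the results for germs of hypersurfaces.

\begin{Corollary}
Let $(M,\mathbf p)$ and $(\widetilde M,\widetilde{\mathbf p})$ be non-umbilic real analytic germs.
\begin{itemize}
\item[(a)] They are holomorphically equivalent if and only if, for some choice of the signs in their normalizations, $x$, $g$, and all their invariant derivatives take the same values at $\mathbf p$ and $\widetilde{\mathbf p}$.
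\item[(b)] $M$ is locally homogeneous if and only if $x$ and $g$ are constant on it.
\item[(c)] If $M$ carries two functionally independent differential invariants, then $x,g$ generate rationally near every point of $M$ outside a proper analytic subset.
\end{itemize}
\end{Corollary}

\begin{proof}
Part (a) follows from Theorem \ref{main}(b) and the convergence of the normal form, \cite{CM}. Part (b) follows from Lemma \ref{homog}, since $M$ is locally homogeneous exactly when all its invariants are constant. In the cases of Sections \ref{case2} and \ref{case3}, the differentials of all invariants are proportional on $M$. The hypothesis of (c) therefore places us in the case of Section \ref{case1}, and we apply \eqref{loc} and Theorem \ref{three}.
\end{proof}

\end{document}
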